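\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\He}{\mathrm{He}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nm}[1]{[\![#1]\!]}

\begin{document}

\title[Wild monodromy extensions]{Wild monodromy extensions: the inverse problem for superelliptic curves with Heisenberg inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $f$ a polynomial of degree $p+1$ over a $p$-adic field. When the curve $y^p=f(x)$ has potentially good reduction, inertia may act on it through the Heisenberg group of order $p^3$. We determine exactly which Heisenberg extensions arise in this way. Below an explicit ramification bound all of them do. Above it, an extension arises if and only if its maximal abelian subextension has a single break, and then it determines the special fibre up to at most two possibilities.
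\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $K$ be a complete discretely valued field of characteristic $0$, whose residue field $k$ is algebraically closed of characteristic $p$. We assume that $K$ contains a primitive $p$-th root of unity $\zeta$. The case to keep in mind is the completed maximal unramified extension of a $p$-adic field $K_0\ni\zeta$, for which $G_K=\Gal(\overline K/K)$ is the inertia group of $K_0$. For a finite extension $F/K$ we write $v_F$, $O_F$, $\m_F$ and $\pi_F$ for the normalised valuation, the valuation ring, its maximal ideal and a uniformiser. We put $e=v_K(p)$.

Let $C/K$ be a smooth projective curve of genus at least $2$ with potentially good reduction. There is a smallest extension $L/K$ over which $C$ has good reduction, called the \emph{monodromy extension}. It is Galois, and $\Gal(L/K)$ acts faithfully on the special fibre $\tilde C$. For $\ell\neq p$, this action describes the Galois representation
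\begin{align*}
H^1_{\text{\'et}}(C_{\overline K},\overline\Q_\ell)\cong H^1_{\text{\'et}}(\tilde C,\overline\Q_\ell).
\end{align*}
The inverse problem is to decide which extensions $L/K$ come from curves of a given kind.

For cyclic covers $y^p=f(x)$ of the projective line, the wild part of $\Gal(L/K)$ was bounded by Lehr and Matignon \cite{LM}. They showed that extraspecial groups of order $p^{2n+1}$ occur for polynomials of degree $p^n+1$ \cite[Example 5.5]{LM}. They asked whether monodromy extensions can be used to produce extensions with a given type of ramification, and what the ramification filtration is in their examples \cite[Questions 6.18 and 6.20]{Leiden}. Chr\'etien and Matignon \cite{CM} computed the filtration for the curves $y^p=1+cx^{p^n}+x^{p^n+1}$, and Chr\'etien \cite{Ch} extended this to a larger family. A curve of this shape with $n=1$ also appears in Konstantinou's work on irreducible Tate modules \cite{Kon}. These results start from particular equations. They do not say which extensions, or which filtrations, are possible.

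In this paper we solve the inverse problem for $n=1$. Thus we consider the curves
\begin{equation}\label{curve}
C_f: y^p=f(x),\qquad f\in K[x]\text{ separable of degree }p+1.
\end{equation}
They are smooth plane curves of genus $p(p-1)/2$; for $p=3$ they are the Picard curves. Let $\He$ be the non-abelian group of order $p^3$ and exponent $p$. We say that $C_f$ \emph{realises} an extension $L/K$ if it has potentially good reduction and its monodromy extension is $L$. When $\Gal(L/K)\cong\He$, the special fibre is one of the curves
\begin{align*}
D_j: Y^p-Y=X^{p+1}+\tau X^2,\qquad j=(2\tau)^{p+1}\in k,
\end{align*}
and the $\ell$-adic representation is the sum of the $p-1$ irreducible representations of $\Gal(L/K)$ of dimension $p$ (Section \ref{setup}). So classifying the extensions is the same as classifying the representations.

Let $M$ be the fixed field of the centre of $\Gal(L/K)$, so that $V=\Gal(M/K)\cong C_p\times C_p$. Let $u_1\le u_2$ be the breaks of $M/K$ in the upper numbering. If $u_1=u_2=u$, there is an injective homomorphism
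\begin{equation}\label{theta}
\theta:V\to k,\qquad \sigma\mapsto \frac{\sigma(\pi_M)-\pi_M}{\pi_M^{u+1}}\bmod \m_M,
\end{equation}
which is independent of $\pi_M$ up to a scalar. In this case we write
\begin{align*}
\prod_{\sigma\in V}(Z-\theta(\sigma))=Z^{p^2}+t_1Z^p+t_0Z,\qquad j(L)=\frac{t_1^{p+1}}{t_0^p}.
\end{align*}
The element $j(L)\in k$ does not depend on $\pi_M$.

\begin{theorem}\label{mainthm}
Let $L/K$ be a Galois extension with group $\He$, let $u_1\le u_2$ be as above, and put
\begin{align*}
u^*=\frac{pe}{2(p-1)}.
\end{align*}
Then $u_2\neq u^*$, and $L$ is realised by a curve \eqref{curve} if and only if $u_2<u^*$ or $u_1=u_2$. More precisely:
\begin{enumerate}
\item if $u_2<u^*$, then for every $j\in k$ it is realised by a curve with special fibre $D_j$;
\item if $u_2>u^*$ and $u_1<u_2$, then it is not realised;
\item if $u_1=u_2>u^*$, then it is realised by a curve with special fibre $D_{j(L)}$;
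\item if $u_1=u_2>u^*$, then every curve \eqref{curve} realising it has special fibre $D_{j(L)}$ or $D_{j(L)^{1/p}}$, and for $p=3$ the special fibre is always $D_{j(L)}$.
\end{enumerate}
\end{theorem}

The number $u^*$ is half the largest break of a cyclic extension of $K$ of degree $p$. The restrictions in (2) and (4) belong to mixed characteristic: over $k((t))$, twisting the constant curve $D_j$ gives a cyclic cover of the line with any prescribed $\He$-extension as its monodromy extension. Note also that the curves $D_j$ are supersingular \cite{GV}, so their Jacobians are all isogenous. By (4), the $\ell$-adic representation of a sufficiently ramified Picard curve nevertheless determines its special fibre.

The description of good reduction that we use, in which $f$ is approximated on a disc by a $p$-th power, is known; see \cite{SOS} and \cite{LM}. The new part of the argument concerns the action of $V$ on this approximation. For (2) and (4) we compute the distance to $K$ of two points attached to it. For (1) and (3) we construct it inside the given field $M$ by successive corrections.

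Section \ref{preliminaries} contains the facts on good reduction and ramification that we need, and Section \ref{heisenberg} contains the proof. In Section \ref{setup} we put the curve in a normal form. We prove (2) and (4) in Section \ref{obstruction}, and (1) and (3) in Section \ref{construction}.

\section{Preliminaries}\label{preliminaries}

Fix an absolute value $|\cdot|$ on $\overline K$, and an element $\lambda\in\Q_p(\zeta)$ with $\lambda^{p-1}=-p$. We use the following standard facts; see \cite[\S 1]{DM} and \cite[Proposition 10.3.48 and Theorem 10.4.44]{Liu}.

\begin{theorem}\label{goodred}
Let $C/K$ be a curve of genus at least $2$ which has a smooth projective model $\mathcal C$ over $O_F$, for a finite Galois extension $F/K$.
\begin{itemize}
\item The group $\Gal(F/K)$ acts on $\mathcal C$, and acts $k$-linearly on its special fibre $\tilde C$. The curve $C$ has good reduction over an intermediate field $F'$ if and only if $\Gal(F/F')$ acts trivially on $\tilde C$.
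\item A group $H$ of $F$-automorphisms of $C_F$ acts on $\mathcal C$, and acts faithfully on $\tilde C$. The quotient $\mathcal C/H$ is smooth, with special fibre $\tilde C/H$.
\end{itemize}
\end{theorem}

The next lemma is also classical; see \cite[IV]{Serre}, \cite[III \S 2]{FV} and \cite{MW}.

\begin{lemma}\label{ram}
Let $F/K$ be a Galois extension of $p$-power degree.
\begin{enumerate}
\item Let $\sigma\neq1$ lie in $\Gal(F/K)$ and let $i=v_F(\sigma(\pi_F)/\pi_F-1)$. Then $i\geq1$, and for $z\in F^\times$ we have
\begin{align*}
\sigma(z)/z\equiv 1+v_F(z)\,(\sigma(\pi_F)/\pi_F-1)\pmod{\m_F^{i+1}}.
\end{align*}
\item If $[F:K]=p$, the break $u$ of $F/K$ is at most $2u^*$. If $u=2u^*$, then $F$ is generated by a $p$-th root of a uniformiser. Otherwise $p\nmid u$, and $F$ is generated by a root of $Z^p-Z=t$ for some $t\in K$ with $v_K(t)=-u$.
\end{enumerate}
\end{lemma}

From now on $M/K$ is a Galois extension with group $V\cong C_p\times C_p$. Its lower breaks $b_1\le b_2$ and its upper breaks $u_1\le u_2$ are related by
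\begin{align*}
u_1=b_1,\qquad pu_2=pb_1+b_2-b_1.
\end{align*}
One subextension of degree $p$ has break $u_1$ and the other $p$ have break $u_2$. By Kummer theory, one of them is generated by a $p$-th root of a unit, so $u_1<2u^*$. Since $2u^*=p\,v_K(\lambda)$, Lemma \ref{ram}(2) also shows that $u_2\neq u^*$. We put
\begin{align*}
T=|\pi_K|^{-u_2/p}=|\pi_M|^{-pu_2}>1.
\end{align*}
Then $u_2<u^*$ is equivalent to $T<|\lambda|^{-1/2}$, and $u_2<2u^*$ is equivalent to $|p|T^{p-1}<1$.

\begin{definition}
For $z\in M$ let
\begin{align*}
\|z\|=\max_{\sigma\in V}|\sigma(z)-z|,\qquad \dist(z)=\min_{x\in K}|z-x|.
\end{align*}
If $z\notin K$, choose $\varpi\in M$ with $|\varpi|=\|z\|$. The \emph{character of $z$} is the non-zero homomorphism
\begin{align*}
\chi_z:V\to k,\qquad\sigma\mapsto(\sigma(z)-z)/\varpi\bmod\m_M,
\end{align*}
which is well defined up to a scalar. A homomorphism $V\to k$ is \emph{exceptional} if $u_1=u_2$ and it is a non-zero multiple of the map $\theta$ in \eqref{theta}.
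\end{definition}

The following estimate is used in both halves of the proof.

\begin{lemma}\label{distance}
For all $z\in M$ we have $\dist(z)\le T\|z\|$. If $z\notin K$ and $\chi_z$ is injective, then the inequality is strict if and only if $\chi_z$ is exceptional.
\end{lemma}

\begin{proof}
We may assume $z\notin K$. Let $W$ be a subgroup of order $p$ of the ramification group $V_{b_2}$, and let $M_1=M^W$, which has break $b_1$ over $K$. Write $\pi=\pi_M$ and $\|z\|=|\pi|^r$.

All our fields have residue field $k$. So if $y\in M_1\setminus K$ and $x\in K$ is closest to $y$, then $p\nmid v_{M_1}(y-x)$. By Lemma \ref{ram}(1) we get
\begin{equation}\label{cyclicdist}
\dist(y)=|\pi|^{-pb_1}\|y\|\qquad(y\in M_1).
\end{equation}
This proves the lemma for $z\in M_1$, where $\chi_z$ is not injective.

Otherwise write $z=z_0+z_1$, with $z_0\in M_1$ closest to $z$, so that $p\nmid v_M(z_1)$. For $1\ne\sigma\in W$ the element $\sigma(z)-z=\sigma(z_1)-z_1$ has valuation $v_M(z_1)+b_2$. Hence
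\begin{align*}
|z_1|\le|\pi|^{r-b_2},\qquad \|z_1\|=|z_1||\pi|^{b_1}\le|\pi|^{r-b_2+b_1},
\end{align*}
with equalities if $\chi_z$ is injective. It follows that
\begin{equation}\label{z0}
\|z_0\|\le|\pi|^{r-b_2+b_1}.
\end{equation}
By \eqref{cyclicdist}, this says that $\dist(z_0)\le|\pi|^{r-pu_2}=T\|z\|$. Since $|z_1|<T\|z\|$, we obtain $\dist(z)\le T\|z\|$, with equality exactly when \eqref{z0} is an equality.

Suppose that $\chi_z$ is injective. If $b_1<b_2$, then $\|z_1\|>\|z\|$, so \eqref{z0} is an equality. If $b_1=b_2$, then by Lemma \ref{ram}(1) the map $\sigma\mapsto(\sigma(z_1)-z_1)/\varpi$ reduces to a multiple of $\theta$, namely the unique one that agrees with $\chi_z$ on $W$. So \eqref{z0} is strict exactly when $\chi_z$ is a multiple of $\theta$.
\end{proof}

For a polynomial $Q$ we write $Q^{[i]}=Q^{(i)}/i!$.

\begin{lemma}\label{smalldegree}
Let $z\in M\setminus K$ and let $Q\in K[x]$ have degree less than $p$. Then $|Q^{[i]}(z)|\dist(z)^i\le|Q(z)|$ for all $i$.
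\end{lemma}

\begin{proof}
After a translation by an element of $K$ we have $|z|=\dist(z)$, and so $p^2\nmid v_M(z)$. The non-zero terms $Q_nz^n$ of $Q(z)$ then have distinct valuations. Therefore $|Q(z)|=\max_n|Q_nz^n|\geq|z^iQ^{[i]}(z)|$.
\end{proof}

\begin{lemma}\label{elements}
Suppose that $u_2<2u^*$. For every $\chi\in\Hom(V,k)$ there is $z\in M$ with $|z|\le T$ such that, for all $\sigma\in V$, the element $\sigma(z)-z$ is integral and reduces to $\chi(\sigma)$.
\end{lemma}

\begin{proof}
Let $z$ be a generator of a subextension of degree $p$ as in Lemma \ref{ram}(2). Then $|z|\le T$. As $|p|T^{p-1}<1$, the polynomial $(z+Z)^p-(z+Z)-t$ is integral and reduces to $Z^p-Z$. So $\sigma\mapsto\sigma(z)-z$ reduces to a character $V\to\F_p$ with kernel $\Gal(M/K(z))$. These characters span $\Hom(V,k)$, and we take $O_K$-linear combinations.
\end{proof}

\begin{eg}\label{keyexample}
Consider a curve over $k$ of the form
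\begin{equation}\label{special}
Y^p-Y=X^{p+1}+\tau X^2+\mu X^p+\nu X.
\end{equation}
The last two terms can be removed by translating $X$ and adding a linear polynomial in $X$ to $Y$. The substitution $(X,Y)\mapsto(\xi X,\xi^{p+1}Y)$, with $\xi\in\F_{p^2}^\times$, multiplies $\tau$ by $\xi^{1-p}$. So the curve depends only on $j=(2\tau)^{p+1}$ up to isomorphism, which justifies the notation $D_j$.

For each root $c$ of
\begin{equation}\label{additive}
Z^{p^2}+2\tau Z^p+Z
\end{equation}
there are $p$ values of $t\in k$ for which
\begin{align*}
(X,Y)\mapsto(X+c^p,\;Y+cX+t)
\end{align*}
is an automorphism of \eqref{special}. These are all the lifts of the translation by $c^p$. They form a group $\mathcal H$ of order $p^3$, which consists of unipotent $3\times3$ matrices and so has exponent $p$. The commutator of the elements attached to $c$ and $c'$ translates $Y$ by $\pm(cc'^p-c'c^p)$. This is non-zero when $c,c'$ are independent over $\F_p$, so $\mathcal H\cong\He$.
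\end{eg}

\section{Curves with Heisenberg inertia action}\label{heisenberg}

We keep the notation of the previous section. Let $\iota$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C_f$. If $C_f$ has potentially good reduction, $\iota$ induces an automorphism $\tilde\iota$ of order $p$ of the special fibre, which commutes with $G_K$.

\subsection{Setup}\label{setup}

\begin{remark}\label{twist}
Let $F/K$ be finite and let $m\in F^\times$. The curves $C_f$ and $C_{mf}$ are identified by $y\mapsto m^{1/p}y$. So they have the same special fibre, and the two actions of $G_F$ on it differ by the Kummer character of $m$, viewed as a map $G_F\to\langle\tilde\iota\rangle$. Every character $G_F\to\langle\tilde\iota\rangle$ is obtained from some $m$.
\end{remark}

\begin{definition}
Let $f\in K[x]$ have degree $p+1$. A \emph{chart} for $f$ over $M$ is a triple $(\alpha,A,s)\in M\times M^\times\times\m_M$, with $f(\alpha)\neq0$, such that:
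\begin{itemize}
\item we have
\begin{equation}\label{chart}
P(X):=\frac{f(\alpha+AX)}{f(\alpha)}=(1+sX)^p+\lambda^p\Phi(X),
\end{equation}
where $\Phi\in O_M[X]$ and its reduction $\tilde\Phi$ is monic of degree $p+1$;
\item the elements $a_\sigma=(\sigma(\alpha)-\alpha)/A$, for $\sigma\in V$, are integral, and their reductions define an injective homomorphism $a:V\to k$.
\end{itemize}
Given a chart, we put $c=a^{1/p}:V\to k$.
\end{definition}

\begin{lemma}\label{fromchart}
Suppose that $f$ has a chart over $M$.
\begin{enumerate}
\item For $\sigma\in V$, put $s_\sigma=s\,\sigma(A)/(A(1+sa_\sigma))$. Then $(\sigma(s)-s_\sigma)/\lambda$ is integral and reduces to $c(\sigma)$.
\item The polynomial $f$ is separable and $C_f$ has potentially good reduction. The special fibre is of the form \eqref{special}, and $c(V)$ is the set of roots of \eqref{additive}.
\item The monodromy extension of $C_f$ contains $M$ and has group $\He$.
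\end{enumerate}
\end{lemma}

\begin{proof}
Under the substitution
\begin{align*}
x=\alpha+AX,\qquad y=f(\alpha)^{1/p}(1+sX+\lambda Y),
\end{align*}
the equation $y^p=f(x)$ becomes
\begin{align*}
\lambda^{-p}\big((1+sX+\lambda Y)^p-(1+sX)^p\big)=\Phi(X).
\end{align*}
This is an integral equation of degree $p+1$. It reduces to $Y^p-Y=\tilde\Phi(X)$, whose closure in the projective plane is smooth. So $f$ is separable and we have found a smooth model.

Let $A_\sigma=\sigma(A)/A$, which lies in $1+\m_M$. Since $f$ has coefficients in $K$, applying $\sigma$ to the coefficients of $P$ gives
\begin{align*}
\frac{P(a_\sigma+A_\sigma X)}{P(a_\sigma)}=(1+s_\sigma X)^p+\lambda^p\,\frac{\Phi(a_\sigma+A_\sigma X)-\Phi(a_\sigma)(1+s_\sigma X)^p}{P(a_\sigma)}.
\end{align*}
This also equals $(1+\sigma(s)X)^p+\lambda^p\sigma(\Phi)$. The coefficients of $X$ show that $\sigma(s)=s_\sigma+\lambda c_\sigma$ with $c_\sigma\in O_M$. We subtract $(1+s_\sigma X)^p$ from both expressions, divide by $\lambda^p$ and reduce, to get
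\begin{align*}
\tilde\Phi(X+a(\sigma))-\tilde\Phi(X)-\tilde\Phi(a(\sigma))=\tilde c_\sigma^{\,p}X^p-\tilde c_\sigma X.
\end{align*}
If $\tilde\Phi$ had a term of degree $n$ with $3\le n\le p-1$, then for the largest such $n$ and for $\sigma\neq1$ the left-hand side would have a term of degree $n-1$. So $\tilde\Phi$ is as in \eqref{special}. The coefficients of $X^p$ and $X$ now give $\tilde c_\sigma^{\,p}=a(\sigma)$ and $-\tilde c_\sigma=a(\sigma)^p+2\tau a(\sigma)$. This proves (1) and (2).

Finally, $\sigma(X)=(X-a_\sigma)/A_\sigma$. So $G_K$ acts on the $X$-line over $k$ through $V$, as the group of translations by $a(V)$. By Example \ref{keyexample}, it acts on the special fibre through a subgroup of $\mathcal H$ which surjects onto the quotient of $\mathcal H$ by its centre. Such a subgroup is all of $\mathcal H$, and (3) follows from Theorem \ref{goodred}.
\end{proof}

\begin{lemma}\label{tochart}
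Suppose that $C_f$ realises a $\He$-extension $L/K$ containing $M$. Then $f$ has a chart over $M$.
\end{lemma}

\begin{proof}
The quotient of the smooth model by $\langle\iota\rangle$ is a smooth model of the $x$-line. The group $\Gal(L/K)$ acts on its special fibre through a $p$-subgroup of $\PGL_2(k)$, which is a group of translations, and the kernel of this action lies in $\langle\tilde\iota\rangle$. Since $\He$ is not abelian, its centre acts as $\langle\tilde\iota\rangle$ and $V$ acts faithfully on the line. So $V$ has one fixed point there, and its other orbits have size $p^2$. By the Riemann--Hurwitz formula, $\tilde C\to\tilde C/\langle\tilde\iota\rangle$ has at most $p+2<p^2$ branch points. Hence it is branched only at the fixed point. The roots of $f$ and the point $x=\infty$ all specialise to this point.

By Remark \ref{twist} and Theorem \ref{goodred}, a twist $C_{mf}$ with $m\in M^\times$ has good reduction over $M$. Twisting does not affect $x$, so our model of the $x$-line is defined over $O_M$. It therefore has a coordinate $X=(x-\alpha)/A$ with $\alpha\in M$ and $A\in M^\times$. The second condition for a chart holds because the model is stable under $V$, which acts faithfully on its special fibre. Also $P\in1+X\m_M[X]$, since $f$ has no roots with $|X|\le1$.

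The smooth model of $C_{mf}$ gives an \'etale $C_p$-cover of the ring $O_M\langle X\rangle$ of restricted power series. Such a cover is determined by its reduction, which is an Artin--Schreier cover. So it is given by $\lambda^{-p}((1+\lambda Y)^p-1)=\Phi_0(X)$, for some $\Phi_0\in O_M[X]$. By Kummer theory, $mf(\alpha+AX)$ is a power of $1+\lambda^p\Phi_0$ times the $p$-th power of a unit of $M\langle X\rangle$. Dividing by the value at $X=0$, we obtain
\begin{align*}
P\equiv h^p\pmod{\lambda^p},\qquad h=1+sX+h_2,
\end{align*}
with $s\in\m_M$ and $h_2\in X^2\m_M\langle X\rangle$.

Now $h^p\equiv(1+sX)^p+h_2^p\pmod{ph_2}$. Suppose that the Gauss norm of $h_2$ exceeds $|\lambda|$. Then $h_2^p$ has a coefficient of absolute value $|h_2|^p>\max(|ph_2|,|\lambda|^p)$ in some degree at least $2p$. This is impossible, as $\deg P=p+1$. So $\lambda$ divides $h_2$, and \eqref{chart} holds with $\Phi\in O_M[X]$. The special fibre is then birational to $Y^p-Y=\tilde\Phi(X)$. Its genus is $p(p-1)/2$, so $\tilde\Phi$ has degree $p+1$. Multiplying $A$ by a unit makes $\tilde\Phi$ monic.
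\end{proof}

These two lemmas show that the special fibre is some $D_j$. On this curve a non-trivial power of $\tilde\iota$ has one fixed point, of multiplicity $p+2$, so by the Lefschetz formula its trace on $H^1$ is $-p$. Hence each non-trivial character of the centre of $\He$ occurs $p$ times, and the trivial one does not occur. This gives the description of the $\ell$-adic representation stated in the introduction.

\subsection{The obstruction}\label{obstruction}

\begin{lemma}\label{forced}
Suppose that $u_2>u^*$ and that $f$ has a chart over $M$. Then $c$ or $a$ is exceptional. If $p=3$, then $c$ is exceptional.
\end{lemma}

\begin{proof}
We have $T>|\lambda|^{-1/2}$. For $\sigma\neq1$, Lemma \ref{fromchart}(1) gives $|\sigma(s)-s_\sigma|=|\lambda|$. Both $\sigma(s)$ and $s_\sigma$ lie in $s(1+\m_M)$, so $|s|>|\lambda|$. Let
\begin{align*}
\beta=\alpha-A/s
\end{align*}
be the value of $x$ at which $1+sX$ vanishes. From the definition of $s_\sigma$ we have $\beta=\sigma(\alpha)-\sigma(A)/s_\sigma$, and therefore
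\begin{align*}
\sigma(\beta)-\beta=\sigma(A)\,\frac{\sigma(s)-s_\sigma}{\sigma(s)\,s_\sigma}.
\end{align*}
So $\|\beta\|=|A\lambda/s^2|$ and $\chi_\beta=c$, while $\|\alpha\|=|A|$ and $\chi_\alpha=a$.

Suppose first that $|s|^2<|\lambda|$. If $c$ is not exceptional, Lemma \ref{distance} gives
\begin{align*}
\dist(\beta)=T|A\lambda/s^2|>T|A|\geq\dist(\alpha).
\end{align*}
Hence $\dist(\beta)\le|\beta-\alpha|=|A/s|$, that is, $T\le|s/\lambda|<|\lambda|^{-1/2}$. This is a contradiction, so $c$ is exceptional.

Suppose now that $|s|^2\geq|\lambda|$, so that
\begin{equation}\label{sT}
|s|\,T>1.
\end{equation}
We apply Lemma \ref{smalldegree} to $Q=f''$, which has degree $p-1$, with $i=p-2$. Since $Q^{[p-2]}=p(p-1)f^{[p]}$, for $z=\alpha+AX_0\in M\setminus K$ it reads
\begin{equation}\label{second}
|p|\,|P^{[p]}(X_0)|\left(\frac{\dist(z)}{|A|}\right)^{p-2}\le|P^{[2]}(X_0)|.
\end{equation}
Take $z=\alpha$. By \eqref{chart} we have $|P^{[p]}(0)|=|s|^p$ and
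\begin{align*}
|P^{[2]}(0)|\le\max(|ps^2|,|\lambda|^p)=|ps^2|.
\end{align*}
So $|s|\dist(\alpha)\le|A|$. By \eqref{sT} we get $\dist(\alpha)<T\|\alpha\|$, and $a$ is exceptional by Lemma \ref{distance}.

If $p=3$, we also take $z=\beta$, so that $X_0=-1/s$ and $|X_0|\le|\lambda|^{-1/2}$. Writing $\Phi=\sum\Phi_nX^n$, we have
\begin{align*}
P^{[2]}(X_0)&=\lambda^3(6\Phi_4X_0^2+3\Phi_3X_0+\Phi_2),\\
P^{[3]}(X_0)&=s^3+\lambda^3(4\Phi_4X_0+\Phi_3).
\end{align*}
Since $|3|=|\lambda|^2$, the first has absolute value at most $|\lambda|^3$ and the second has absolute value $|s|^3$. Now \eqref{second} and \eqref{sT} give $\dist(\beta)\le|A\lambda/s^3|<T\|\beta\|$. So $c$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, parts (2) and (4)]
Let $C_f$ realise $L$, where $u_2>u^*$. By Lemmas \ref{tochart} and \ref{forced} there is an exceptional character, so $u_1=u_2$. This proves (2).

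By Lemma \ref{fromchart}, the special fibre is $D_j$ with $j=(2\tau)^{p+1}$, where $c(V)$ is the set of roots of \eqref{additive}. If $c$ is exceptional, then $j(L)=j$. If $a=c^p$ is exceptional, then $j(L)=j^p$. This proves (4).
\end{proof}

\subsection{The construction}\label{construction}

Let $\tau\in k$, let $c$ be an isomorphism from $V$ onto the group of roots of \eqref{additive}, and put $a=c^p$. Throughout this section we assume that
\begin{equation}\label{hyp}
u_2<u^*\quad\text{or}\quad c\text{ is exceptional}.
\end{equation}
We will find a polynomial $f$ with a chart $(\alpha,1,s)$ over $M$ whose character is $a$.

In both cases of \eqref{hyp} we have $u_2<2u^*$. Put
\begin{align*}
\varepsilon=|p|T^{p-1}<1,\qquad\Gamma=\min(T^p,T/\varepsilon)>T.
\end{align*}
If $T<|\lambda|^{-1/2}$, then $\Gamma=T^p<T/\varepsilon$. If $T>|\lambda|^{-1/2}$, then $\Gamma=T/\varepsilon=|\lambda|^{1-p}T^{2-p}$. In either case $\Gamma<|\lambda|^{-p/2}$, and so
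\begin{align*}
\delta:=\max(\varepsilon,|\lambda|^p\Gamma^2)<1.
\end{align*}

For $z\in M$ and $h=\sum h_nx^n\in K[x]$ we define
\begin{align*}
\nm{z}=\max(|z|,T\|z\|),\qquad\nm{h}=\max_n|h_n|T^n.
\end{align*}
The first is a submultiplicative ultrametric norm on $M$ which agrees with $|\cdot|$ on $K$. In particular $\nm{h(z)}\le\nm{h}$ when $\nm{z}\le T$. By Lemma \ref{distance}, for each $z\in M$ there is $x\in K$ with $\nm{z-x}\le T\|z\|$. If $\nm{z}\le T$ and $\nm{z'}\le T\eta$ with $\eta\le1$, the binomial theorem gives
\begin{equation}\label{frob}
\begin{gathered}
\nm{(z+z')^p-z^p-z'^p}\le\varepsilon T\eta,\\
|\sigma(z'^p)-z'^p-(\sigma(z')-z')^p|\le\varepsilon\eta^p,\qquad\|z'^p\|\le\eta^p.
\end{gathered}
\end{equation}

Consider a triple $(\alpha,q,g)$, where $\alpha\in M$, $q=\sum_{n=1}^{p-1}q_nx^n\in K[x]$ and $g\in K$. We attach to it
\begin{align*}
\gamma=\frac{q_{p-1}}{p},\qquad w=\alpha^p+q(\alpha)+g,\qquad q^\flat=\sum_{n=1}^{p-2}\frac{q_n}{n+1}x^{n+1},
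\end{align*}
and the polynomial
\begin{equation}\label{deff}
f=x^{p+1}+(p+1)\big(\gamma x^p+q^\flat+gx+\gamma g\big)+\lambda^{-p}\in K[x].
\end{equation}
Then $f'=(p+1)(x^p+q+g)$. Therefore
\begin{equation}\label{derivs}
f'(\alpha)=(p+1)w,\qquad f^{[p]}(\alpha)=(p+1)(\alpha+\gamma),
\end{equation}
and $N:=\lambda^pf(\alpha)$ is given by
\begin{equation}\label{defN}
N=1+\lambda^p\Big((p+1)\big((\alpha+\gamma)(w-q(\alpha))+q^\flat(\alpha)\big)-p\alpha^{p+1}\Big).
\end{equation}
The quantity that we have to make small is
\begin{align*}
E=w^p+\Big(\frac{N}{p+1}\Big)^{p-1}(\alpha+\gamma).
\end{align*}

\begin{definition}
The triple is \emph{admissible} if
\begin{align*}
\nm{\alpha},\ \nm{q},\ \nm{w}\le T,\qquad|\gamma|\le\Gamma,
\end{align*}
and $\sigma(\alpha)-\alpha$ reduces to $a(\sigma)$ for all $\sigma\in V$. Its \emph{error} is the least $\eta\geq0$ such that
\begin{align*}
\|E\|\le\eta\quad\text{and}\quad|E|\le\rho(\eta):=\max\big((T\eta)^p,\Gamma\eta\big).
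\end{align*}
For $\eta<1$, a \emph{modification of size $\eta$} is a change of the triple whose increments satisfy $\nm{\Delta\alpha},\nm{\Delta q},\nm{\Delta w}\le T\eta$ and $|\Delta\gamma|\le\Gamma\eta$.
\end{definition}

A modification of an admissible triple is again admissible.

\begin{lemma}\label{linear}
For an admissible triple we have $\nm{N-1}<1$ and
\begin{align*}
\nm{E-w^p-\alpha-\gamma}\le\delta T.
\end{align*}
Under a modification of size $\eta$ we have
\begin{align*}
\nm{\Delta E-(\Delta w)^p-\Delta\alpha-\Delta\gamma}\le\delta T\eta.
\end{align*}
\end{lemma}

\begin{proof}
In \eqref{defN} we have $\nm{\alpha+\gamma}\le\Gamma$ and $\nm{w-q(\alpha)}\le T$, while $q^\flat(\alpha)$ and $p\alpha^{p+1}$ have norm at most $T^2<\Gamma T$. Under a modification of size $\eta$, the increments of these four quantities satisfy the same bounds multiplied by $\eta$. Hence
\begin{align*}
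\nm{N-1}\le|\lambda|^p\Gamma T\le\delta T/\Gamma<1,\qquad\nm{\Delta N}\le\delta T\eta/\Gamma.
\end{align*}
Since $|p|\le\varepsilon T/\Gamma$, the same two bounds hold for $N_1=(N/(p+1))^{p-1}$. So the element
\begin{align*}
E-w^p-\alpha-\gamma=(N_1-1)(\alpha+\gamma)
\end{align*}
has norm at most $\delta T$, and its increment has norm at most $\delta T\eta$. We conclude by applying \eqref{frob} to $(w+\Delta w)^p$.
\end{proof}

\begin{lemma}\label{start}
There is an admissible triple with error less than $1$.
\end{lemma}

\begin{proof}
Choose $\alpha$ by applying Lemma \ref{elements} to $a$, and let $q=2\hat\tau x$, where $\hat\tau\in O_K$ lifts $\tau$. By \eqref{frob}, for any $g$ the element $\sigma(w)-w$ is integral and reduces to $a(\sigma)^p+2\tau a(\sigma)=-c(\sigma)$. Choose $g$ so that $|w|=\dist(w)\le T$. This triple is admissible, with $\gamma=0$.

We next arrange that $|w^p+\gamma|<T^p$. If $c$ is exceptional, this already holds, since $|w|<T$ by Lemma \ref{distance}. Otherwise $u_2<u^*$, so $\Gamma=T^p<T/\varepsilon$. As $T^p\in|K^\times|$, there is $\gamma\in K$ with $|\gamma|\le T^p$ and $|w^p+\gamma|<T^p$. We add $p\gamma x^{p-1}$ to $q$. This changes $q$ and $w$ by elements of norm at most $\varepsilon T^p<T$. So the new triple is admissible, it satisfies $|w^p+\gamma|<T^p$, and $\sigma(w)-w$ has the same reduction as before.

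By Lemma \ref{linear} we now have $|E|<T^p=\rho(1)$. By the same lemma and \eqref{frob}, the element $\sigma(E)-E$ is integral and reduces to $-c(\sigma)^p+a(\sigma)=0$. So $\|E\|<1$.
\end{proof}

\begin{lemma}\label{improve}
Given an admissible triple with error $\eta$, where $0<\eta<1$, there is an admissible triple with smaller error.
\end{lemma}

\begin{proof}
We first decrease $\|E\|$. Choose $\Delta\alpha$ with $\nm{\Delta\alpha}\le T\eta$ and $E+\Delta\alpha\in K$. By \eqref{frob} we can choose $\Delta g\in K$ with $\nm{(\Delta\alpha)^p+\Delta g}\le T\eta^p$. We leave $q$ unchanged. Then $\nm{\Delta w}\le T\eta$, so this is a modification of size $\eta$. By Lemma \ref{linear} and \eqref{frob}, the new triple satisfies
\begin{align*}
\|E\|\le\max(\eta^p,\delta\eta)<\eta,\qquad|E|\le\rho(\eta).
\end{align*}
If $|E|<\rho(\eta)$ we are done, so assume that $|E|=\rho(\eta)$. Since $\dist(E)<T\eta<\rho(\eta)$, there is $\kappa\in K$ with $|E-\kappa|<|\kappa|=\rho(\eta)$.

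We now keep $\alpha$ fixed and add a monomial $tx^n$ to $q+g$, where $t\in K$ and $0\le n\le p-1$. Then $\Delta w=t\alpha^n$. Moreover $\Delta\gamma=t/p$ if $n=p-1$, and $\Delta\gamma=0$ otherwise. It is enough to find such a modification, of size $\eta$, for which
\begin{equation}\label{cancel}
|\kappa+(t\alpha^n)^p+\Delta\gamma|<\rho(\eta).
\end{equation}
Indeed, Lemma \ref{linear} and \eqref{frob} then give $|E|<\rho(\eta)$ and $\|E\|<\eta$ for the resulting triple.

Suppose that $\Gamma\eta>(T\eta)^p$. Take $n=p-1$ and $t=-p\kappa$. Then $\Delta\gamma=-\kappa$ has absolute value $\Gamma\eta$, and $\nm{tx^n}=\varepsilon\Gamma\eta\le T\eta$. So the modification has size $\eta$, and \eqref{cancel} holds because $|t\alpha^n|^p\le(T\eta)^p<\rho(\eta)$.

Suppose instead that $\Gamma\eta\le(T\eta)^p$. Then $\Gamma<T^p$, so $\Gamma=T/\varepsilon$ and $u_2>u^*$. By \eqref{hyp}, $c$ is exceptional. The character $a=c^p$ is not a multiple of $c$, because $c$ takes $p^2$ values. So $a$ is not exceptional, and $|\alpha|=T$ by Lemma \ref{distance}. Thus $|\alpha|^p=|\pi_K|^{-u_2}$, where $p\nmid u_2$. Hence there are $0\le n\le p-1$ and $t'\in K$ with
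\begin{align*}
|t'\alpha^n|^p=|\kappa|=(T\eta)^p.
\end{align*}
We have $\nm{t'x^n}=T\eta$, and if $n=p-1$ then $|t'/p|=T\eta/\varepsilon=\Gamma\eta$. So $t=\xi t'$ gives a modification of size $\eta$ for every $\xi\in O_K$. The reduction of $(\kappa+(t\alpha^n)^p+\Delta\gamma)/\kappa$ is a polynomial of degree $p$ in the reduction of $\xi$. It has a root in $k$, which gives \eqref{cancel}.
\end{proof}

\begin{lemma}\label{exists}
Under the assumption \eqref{hyp}, there is $f\in K[x]$ of degree $p+1$ with a chart over $M$ whose character is $a$.
\end{lemma}

\begin{proof}
The error of a triple equals $\max\big(\|E\|,\min(|E|^{1/p}/T,|E|/\Gamma)\big)$, so it is zero or lies in the discrete group $|M^\times|^{1/p}$. By Lemmas \ref{start} and \ref{improve} we can therefore make it as small as we like. Take an admissible triple with $|E|\le1$, let $f$ be as in \eqref{deff}, and put
\begin{align*}
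A=1,\qquad s=-\lambda(p+1)w/N.
\end{align*}
We have $N\in1+\m_M$. The definition of $E$ gives $|w|^p\le\Gamma<|\lambda|^{-p/2}$, so $|s|^2<|\lambda|$.

The coefficient of $X^n$ in $P$ is $P_n=\lambda^pf^{[n]}(\alpha)/N$. By \eqref{derivs},
\begin{align*}
P_1=ps,\qquad P_p-s^p=\lambda^p\Big(\frac{p+1}{N}\Big)^pE,\qquad P_{p+1}=\frac{\lambda^p}{N}.
\end{align*}
For $2\le n\le p-1$, the element
\begin{align*}
f^{[n]}(\alpha)=\frac{p+1}{n}\left(\binom{p}{n-1}\alpha^{p-n+1}+q^{[n-1]}(\alpha)\right)
\end{align*}
has absolute value at most $\max(\varepsilon,T^{2-n})\le1$. For the same $n$ we have $|\binom pns^n|\le|ps^2|<|\lambda|^p$. So \eqref{chart} holds, and $(\alpha,1,s)$ is a chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, parts (1) and (3)]
In case (1), choose $\tau$ with $(2\tau)^{p+1}=j$, and let $c$ be any isomorphism from $V$ onto the roots of \eqref{additive}. In case (3), choose a multiple $c$ of $\theta$ such that $\prod_\sigma(Z-c(\sigma))$ has linear coefficient $1$. This polynomial is then of the form \eqref{additive}, with $(2\tau)^{p+1}=j(L)$.

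In both cases \eqref{hyp} holds. By Lemmas \ref{exists} and \ref{fromchart}, there is a curve $C_f$ with the required special fibre, on which $G_K$ acts by a surjection $\psi:G_K\to\mathcal H$. This surjection identifies $V$ with $\mathcal H/\langle\tilde\iota\rangle$.

The group $\He$ is free on two generators among groups of exponent $p$ and class at most $2$. So there is an isomorphism $\Gal(L/K)\to\mathcal H$ inducing this identification on the quotients by the centres. Let $\psi':G_K\to\mathcal H$ be the resulting map. Then $\psi'$ and $\psi$ differ by a character with values in $\langle\tilde\iota\rangle$. By Remark \ref{twist}, there is $m\in K^\times$ such that $G_K$ acts on the special fibre of $C_{mf}$ by $\psi'$. This curve realises $L$.
\end{proof}

\begin{remark}
Since $G_K$ has cohomological dimension $1$, every $C_p\times C_p$-extension $M/K$ lies in a $\He$-extension. For example, let $K$ be the completed maximal unramified extension of $\Q_p(\zeta)$, so that $u^*=p/2$. The field
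\begin{align*}
M=K\big(\zeta^{1/p},(1-p)^{1/p}\big)
\end{align*}
has $u_1=1$ and $u_2=p-1$, so no $\He$-extension containing it is realised by a curve \eqref{curve}. Over any $K$, the same holds for the $\He$-extensions containing a $p$-th root of a uniformiser, since for these $u_1<u_2=2u^*$.

Theorem \ref{mainthm} concerns the curves \eqref{curve} only. It does not exclude that the extensions in (2) come from other curves of the same genus, and it does not cover the larger extraspecial groups that occur in degree $p^n+1$ with $n\geq2$. For $p\geq5$ we have not decided whether the second special fibre allowed in (4) occurs.
\end{remark}

\end{document}
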